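# The annihilators of the Möbius function of permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brignall, Jelínek, Kynčl and Marchant proved that the principal Möbius function vanishes on every permutation with interval copies of both 12 and 21. We determine all finite sets of permutations with this property, by a criterion that can be checked in finite time. We use it to answer their three open problems on annihilators. We also improve the lower-order term in their bound on the density of zeros.

## 1. Introduction

Permutations are non-empty and are ordered by pattern containment. We write μ(σ,π) for the Möbius function of this poset and put μ(π)=μ(1,π). We call π *non-zero* if μ(π)≠0.

An *interval* of π is a non-empty set of points that is contiguous in both position and value. Let Int(π) be the set of patterns of intervals of π; it includes 1 and π. Intervals with patterns 12 and 21 are *up-* and *down-adjacencies*.

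A finite set A of permutations is *annihilating* if μ(π)=0 whenever A⊆Int(π). Annihilating sets of sizes one and two are the annihilators and annihilator pairs of [1].

### Previous results

The main theorem of Brignall, Jelínek, Kynčl and Marchant [1] (see also [2]) says that {12,21} is annihilating. It implies that the proportion dₙ of permutations of length n with μ(π)=0 satisfies

$$d_n\ge(1-1/e)^2-O(1/n).$$

They also proved that every α⊕1⊕β is an annihilator, extending Smith's result for 123 [8], and they found four further pairs and three further annihilators. I know of no later improvement of these results.

The following questions from [1] reappear as Problems 44–46 in Marchant's thesis [5].

1. Which permutations are annihilators? Are there infinitely many minimal ones not of the form α⊕1⊕β?
2. Are there infinitely many minimal annihilator pairs?
3. Is there a minimal annihilating set with more than two elements?

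### New results

Let **C(λ)** be the smallest set containing Int(λ) that contains every minimal common upper bound of any two of its members. Write αᵏ for the direct sum of k copies of α, with the summand omitted when k=0.

**Theorem A.** *Let A be a finite non-empty set of permutations, and let D be the set of all patterns of members of A. The following are equivalent.*

1. *A is not annihilating.*
2. *A⊆C(λ) for some non-zero λ.*
3. *A⊆C(λ) for some non-zero λ of the form 1ᵃ⊕γ⊕1ᵇ or 1ᵃ⊖γ⊖1ᵇ, where γ∈D and a,b∈{0,1}.*

The set C(λ)∩D can be computed by going through D in order of length. Thus it is decidable whether A is annihilating. If the members of A have length at most m, the test involves only permutations of length at most m+2.

The main theorem of [1] is the case A={12,21}. Members of C(λ) of length 2 lie in Int(λ), and no non-zero λ of the form in (3) then has both kinds of adjacency.

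Call an annihilating set *minimal* if it ceases to be annihilating whenever one member is replaced by the patterns of all its proper intervals. This implies minimality in the sense of [1,5].

**Theorem B.** *There are infinitely many minimal annihilating sets of each of the sizes 1, 2 and 3. The singletons can be chosen not of the form α⊕1⊕β or α⊖1⊖β.*

Theorems A and B answer all three questions. The method also gives a vanishing criterion that depends on where the intervals lie.

**Theorem C.** *If π has an interval with pattern 132, and a down-adjacency with no point to its south-west, then μ(π)=0. Moreover,*

$$d_n\ \ge\ \Big(1-\frac1e\Big)^2+\Big(\frac4e-o(1)\Big)\frac{\ln n}{n^2}.$$

*In particular, dₙ>(1−1/e)² for all large n.*

I do not improve the limiting constant (1−1/e)². Annihilating sets of proper intervals cannot do so, since a random permutation has a proper interval of length at least 3 with probability only O(1/n).

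## 2. Preliminaries

We use the following result of Burstein, Jelínek, Jelínková and Steingrímsson [3, Propositions 1 and 2, Corollary 3].

**Fact 1.** *Let π be sum-decomposable, with |π|≥3. Then μ(π)=0 unless π=1ᵃ⊕αᵏ⊕1ᵇ, where a,b∈{0,1}, k≥1, and α is sum-indecomposable with |α|≥2. In that case μ(π)=(−1)ᵃ⁺ᵇμ(α). The same holds for skew sums.*

In [1] the interval copies are required to be disjoint. This gives the same notion of annihilating set. Indeed, if π≠1 is non-zero, then the direct sum or the skew sum of any number of copies of π is non-zero.

No permutation is both sum- and skew-decomposable. We also use three standard facts.

- **(I1)** The preimage of an interval under an embedding is empty or an interval.
- **(I2)** Suppose intervals I and J *overlap*, meaning that they meet and neither contains the other. Then I∪J is an interval. It is a direct or skew sum of I∖J, I∩J and J∖I, with I∩J in the middle. In particular, I and J are both sum-decomposable or both skew-decomposable.
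- **(I3)** An interval of a direct sum lies in one indecomposable component or is a union of consecutive components. The same holds for skew sums.

Closure under minimal upper bounds is familiar from domain theory [6]. Every member of C(π)∖Int(π) is a minimal common upper bound of two incomparable, hence shorter, members of C(π).

**Lemma 2.**

(a) *For every φ, the set {β∈C(π): β≤φ} has a greatest element r(φ).*

(b) *If φ∈C(π), then Int(φ)⊆C(π).*

(c) *If D is closed under taking patterns and Int(π)∩D⊆C(ρ), then C(π)∩D⊆C(ρ).*

*Proof.* (a) The set is finite and contains 1. It contains a common upper bound of any two of its members.

(b) Use induction on |φ|. The claim is clear for φ∈Int(π). Otherwise φ is a minimal common upper bound of shorter β,γ∈C(π).

Take an interval of φ with pattern ψ, and replace it by r(ψ) to obtain φ′≤φ. In an embedding of β in φ, the preimage of this interval is empty or an interval of β. In the second case its pattern is in C(π) by induction, so it is contained in r(ψ). Hence β≤φ′, and likewise γ≤φ′. Minimality gives φ′=φ, so ψ=r(ψ)∈C(π).

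(c) This follows by induction on length. ∎

The next lemma is a form of Rota's closure theorem [7].

**Lemma 3.** *Let X⊆[1,φ] be such that every α≤φ has a greatest member r(α) of X below it. Let g be a function on [1,φ] with g(α)=g(r(α)), and put*

$$\Sigma=\sum_{\alpha\le\varphi}\mu(\alpha,\varphi)g(\alpha).$$

*If φ∉X, then Σ=0. If X is a chain whose two largest members are φ⁻<φ, then Σ=g(φ)−g(φ⁻).*

*Proof.* Choose numbers $c_\beta$ for β∈X recursively so that $g(\alpha)=\sum_{\beta\in X,\,\beta\le\alpha}c_\beta$ for all α∈X. Both sides are unchanged when α is replaced by r(α), so this identity holds for all α≤φ.

The sum of μ(α,φ) over β≤α≤φ is 1 if β=φ and 0 otherwise. Thus Σ=0 if φ∉X, and $\Sigma=c_\varphi$ if φ∈X. For a chain, $c_\varphi=g(\varphi)-g(\varphi^-)$. ∎

## 3. Descending to a short permutation

Let I₁,…,Iₖ be pairwise disjoint proper intervals of π, with patterns φ₁,…,φₖ. Let π[α₁,…,αₖ] be the result of replacing each Iᵢ by an interval with pattern αᵢ. Writing ⟦P⟧ for the indicator of a statement P, define

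$$F(\rho)=\sum_{\alpha_1\le\varphi_1,\dots,\alpha_k\le\varphi_k}\ \prod_{i=1}^k\mu(\alpha_i,\varphi_i)\ ⟦\rho\le\pi[\alpha_1,\dots,\alpha_k]⟧. \tag{1}$$

Then F(π)=1, and F(ρ)=0 unless ρ≤π. For two opposing adjacencies, this is the signed count of normal embeddings used in [1].

**Lemma 4.**

(a) $\sum_\rho\mu(\rho)F(\rho)=0$.

(b) *If F(ρ)≠0, then every φᵢ belongs to C(ρ).*

(c) *If F(ρ)≠0 and Iᵢ contains the leftmost point of π, then ρ has an interval with pattern φᵢ containing its leftmost point. The same holds for the rightmost, highest and lowest points.*

*Proof.* (a) Every π[α₁,…,αₖ] has length at least 2, so the sum of μ(ρ) over its patterns ρ is zero.

For (b) and (c), fix all arguments except αᵢ, and let g(αᵢ) be the indicator in (1).

For (b), take X=C(ρ)∩[1,φᵢ]. In an embedding of ρ, the points sent into the i-th interval, if any, form an interval of ρ. They can therefore be embedded in r(αᵢ) instead. So g(αᵢ)=g(r(αᵢ)). If φᵢ∉X, Lemma 3 shows that the sum over αᵢ vanishes, and hence F(ρ)=0.

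For (c), let X consist of the patterns in [1,φᵢ] of the intervals of ρ that contain its leftmost point. This is a chain containing 1, and the same argument applies. ∎

Parts (a) and (b) give the following.

**Corollary 5.** *If π is non-zero and has pairwise disjoint proper intervals with patterns φ₁,…,φₖ, then there is a non-zero ρ<π with φ₁,…,φₖ∈C(ρ).*

Call λ a *witness* for A if λ is non-zero and A⊆C(λ). A witness is *minimal* if none of its proper patterns is a witness.

**Proposition 6.** *Let A and D be as in Theorem A, and let λ be a minimal witness. Then one of the following holds:*

- *λ∈D;*
- *λ=1ᵃ⊕αᵏ⊕1ᵇ as in Fact 1, with α non-zero and αᵏ∈D;*
- *λ has the corresponding skew form.*

*Proof.* Suppose λ∉D. If |λ|=2, or if λ is neither sum- nor skew-decomposable, then its maximal proper intervals are pairwise disjoint, by (I2). Apply Corollary 5 to them. By Lemma 2(b,c), the resulting ρ<λ is a witness, a contradiction.

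By symmetry and Fact 1, we may therefore assume λ=1ᵃ⊕αᵏ⊕1ᵇ with α non-zero. Put λ′=1ᵃ⊕αᵏ⁻¹⊕1ᵇ if k≥2, and λ′=α if k=1. Then λ′ is non-zero and λ′<λ.

If αᵏ∉D, then (I3) gives Int(λ)∩D⊆Int(λ′). By Lemma 2(c), λ′ is a witness, again a contradiction. ∎

## 4. Realizing minimal upper bounds

For the converse we must construct non-zero permutations with prescribed intervals.

**Proposition 7.** *Let λ₀ be non-zero, and let φ be a minimal common upper bound of β₁,β₂∈Int(λ₀). Then there is a non-zero ρ with Int(λ₀)∪{φ}⊆Int(ρ).*

*Proof.* We may assume β₁ and β₂ are incomparable, since otherwise ρ=λ₀ works. Thus |λ₀|≥2 and β₁,β₂<φ. Reversing all permutations if necessary, assume λ₀ is skew-indecomposable.

Put s=|φ|. Let λ be the skew sum of 2s+1 copies of λ₀, and put ℓ=|λ| and Λ=λ⁷. The permutation λ is sum-indecomposable. By Fact 1, μ(λᵏ)=μ(λ)≠0 for all k≥1.

We will apply Lemma 4(a) to a permutation for which the powers of λ contribute a non-zero total. Some other term must then be non-zero, and that term will supply ρ.

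**Step 1: the construction.** Fix intervals B₁ and B₂, with patterns β₁ and β₂, in the middle copy of λ₀ in λ. For α≤φ, place points in the plane as follows.

- Put a copy Z of α in (−1,1)².
- Put a copy H of λ∖B₁ in {3<|x|<4, 1<|y|<2}, so that H∪Z is λ with B₁ replaced by α. Call its left and right parts $H_L$ and $H_R$.
- Put a copy V of λ∖B₂ in {1<|x|<2, 3<|y|<4}, so that V∪Z is λ with B₂ replaced by α. Call its bottom and top parts $V_B$ and $V_T$.
- Add four *outer blocks*: W in (−5,−4)×(−3,−2), S in (−3,−2)×(−5,−4), N in (2,3)×(4,5), and E in (4,5)×(2,3).

Schematically:

```
 .    .    .    .    N    .    .
 .    .    .   V_T   .    .    .
 .    .    .    .    .    .    E
 .   H_L   .    Z    .   H_R   .
 W    .    .    .    .    .    .
 .    .    .   V_B   .    .    .
 .    .    S    .    .    .    .
```

Give the outer blocks patterns $\gamma=(\gamma_W,\gamma_S,\gamma_N,\gamma_E)$, each contained in Λ. Call the resulting permutation π[γ;α].

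The sets W, S, N, E and Z are intervals, and fewer than 3ℓ points lie outside the outer blocks. Let F be the function (1) for these five intervals of π[Λ,Λ,Λ,Λ;φ].

We will use repeatedly that a skew-decomposable pattern of a power of λ has at most ℓ points, since it must lie in one component.

**Step 2: we show that $\sum_{k\ge1}F(\lambda^k)=-4$.**

The patterns of the intervals of Λ containing a specified extreme point form a chain. By (I3), its two largest members are λ⁶ and λ⁷. In an embedding of λᵏ, the preimage of an outer block is empty or has its pattern in the corresponding chain. Applying Lemma 3 to each outer block in turn gives

$$\sum_{k\ge1}F(\lambda^k)=\sum_{t\in\{6,7\}^4}(-1)^{t_W+t_S+t_N+t_E}\sum_{\alpha\le\varphi}\mu(\alpha,\varphi)f(t;\alpha), \tag{2}$$

where f(t;α) is the largest k with $\lambda^k\le\pi[\lambda^{t_W},\lambda^{t_S},\lambda^{t_N},\lambda^{t_E};\alpha]$.

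For a∈{W,S} and b∈{N,E}, let $R_{ab}$ be the set of points north-east of block a and south-west of block b. Thus

$$R_{WE}=H\cup Z,\qquad R_{SN}=V\cup Z,$$
$$R_{WN}=H_L\cup Z\cup V_T,\qquad R_{SE}=V_B\cup Z\cup H_R.$$

Let $x_{ab}$ be the largest j≥0 such that λʲ occurs in $R_{ab}$. We claim that

$$f(t;\alpha)=\max_{a,b}\,(t_a+t_b+x_{ab}). \tag{3}$$

The inequality ≥ is clear, so f≥12. For the other direction, take an embedding of $\lambda^f$. If it uses both W and S, then it sends at most ℓ points into W∪S, because those points form a skew-decomposable pattern. In every case it sends at most 7ℓ points there. The same holds for N∪E.

Consequently more than 12ℓ−7ℓ−3ℓ=2ℓ points go into W∪S, and they all go into a single block a. They form an interval containing the leftmost or lowest point of $\lambda^f$. By (I3), they are its first i components for some $i\le t_a$.

Similarly, the points sent into N∪E go into a single block b and are the last $i'\le t_b$ components. The remaining components go into $R_{ab}$. This proves (3).

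Next, $x_{WN}=0$. An occurrence of λ in $R_{WN}$ would have at most s points in Z, hence more than (s+1)|λ₀| points outside Z. These points would meet at least two skew components of λ, so their pattern would be skew-decomposable. Since $H_L$ is south-west of $V_T$, they would all lie in one of these two sets. But each set has at most (s+1)|λ₀| points. In the same way, $x_{SE}=0$.

Also, $x_{WE}=⟦\beta_1\le\alpha⟧$. Indeed, |H∪Z|<2ℓ, and λ occurs in H∪Z if β₁≤α. Conversely, λ has exactly $|H_L|$ points to the left of B₁ and $|H_R|$ points to its right. So every embedding of λ in H∪Z sends B₁ into Z. In the same way, $x_{SN}=⟦\beta_2\le\alpha⟧$.

Put

$$x=⟦\beta_1\le\alpha⟧,\qquad y=⟦\beta_2\le\alpha⟧,\qquad M=\max(t_W,t_S)+\max(t_N,t_E),$$
$$P=⟦t_W+t_E=M⟧,\qquad Q=⟦t_S+t_N=M⟧.$$

Then (3) becomes

$$f=M+\max(xP,yQ)=M+xP+yQ-xyPQ.$$

The functions 1, x and y of α each sum to zero against μ(α,φ), because 1,β₁,β₂<φ. Minimality of φ gives xy=⟦α=φ⟧.

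The inner sum in (2) is therefore −PQ. We have PQ=1 exactly when $t_W=t_S$ and $t_N=t_E$. There are four such t, all with positive sign in (2). The total is −4.

**Step 3: the remaining terms.** By Step 2, the powers of λ contribute −4μ(λ)≠0 to the sum in Lemma 4(a). Hence there is a non-zero ρ, not a power of λ, with F(ρ)≠0.

By Lemma 4(c), ρ has intervals $I_W,I_S,I_N,I_E$ with pattern Λ, containing its leftmost, lowest, highest and rightmost points respectively. In particular, Int(λ₀)⊆Int(ρ). Also, ρ neither begins nor ends with its smallest or largest entry, because Λ does not.

*The four intervals are pairwise disjoint.* Suppose two of them meet. They are equal or they overlap, so by (I2) their union is an interval with pattern λʲ, j≥7. This interval touches two sides of the diagram of ρ and is not all of ρ. It is therefore an initial or final direct or skew summand of ρ.

In the direct case, Fact 1 makes ρ a power of λ, which was excluded. In the skew case, Fact 1 makes ρ a skew sum of at least two copies of λʲ.

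Consider any embedding of such a ρ in any π[γ;α]. Each copy of λʲ sends more than 4ℓ points into the outer blocks, and so more than ℓ points into one of them. Two different copies cannot do this in the same block, since Λ would then have a skew-decomposable pattern with more than ℓ points.

Of any two copies, one is north-west of the other. Their blocks must therefore be (W,S) or (N,E). In the first case, the first copy lies to the left of a point of S and the second lies below a point of W. Neither copy meets Z. The second case is symmetric.

Thus no embedding of ρ uses Z, and ⟦ρ≤π[γ;α]⟧ does not depend on α. This gives F(ρ)=0, a contradiction.

*The permutation ρ has an interval with pattern φ.* We now know that |ρ|≥28ℓ. Fewer than 24ℓ points of π[γ;α] lie outside any given outer block. Every embedding of ρ therefore uses all four outer blocks. It sends the leftmost, lowest, highest and rightmost points of ρ into W, S, N and E respectively.

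Let K be the set of points of ρ that lie horizontally strictly between $I_S$ and $I_N$, and vertically strictly between $I_W$ and $I_E$. Every embedding sends K into (−3,3)², and hence into Z.

Conversely, suppose a point p is sent into Z. The lowest point of ρ lies horizontally between the leftmost point and p. Since $I_W$ is disjoint from $I_S$, it follows that $p\notin I_W$. By symmetry, p lies in none of the four intervals. Its position relative to the four extreme points then gives p∈K.

So K is the preimage of Z under every embedding. Let κ be its pattern, with κ=1 if K is empty. For each γ, the function α↦⟦ρ≤π[γ;α]⟧ is either zero or ⟦κ≤α⟧. Since F(ρ)≠0, we must have κ=φ. By (I1), K is an interval of ρ. ∎

**Proof of Theorem A.** Statement (1) implies (2), since Int(λ)⊆C(λ). Proposition 6 shows that (2) implies (3). If (3) holds, then A is obtained from Int(λ) by finitely many additions of minimal common upper bounds. Applying Proposition 7 once for each addition gives a non-zero permutation π with A⊆Int(π). This is (1). ∎

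**Example.** It was found in [1], with computer assistance, that up to symmetry exactly four zeros of length at most 6 are not annihilators. Theorem A supplies a short witness for each.

| Permutation | Minimal common upper bound of | Witness |
|---|---|---|
| 214635 | 13524 and 21435 | 1324 |
| 465213 | 132 and 213 | 1324 |
| 235614 | 1342 and 2314 | 13425 |
| 254613 | 24351 and 2413 | 24351 |

## 5. Proof of Theorem B

Let λ be non-zero. We use four observations.

- **(R1)** C(λ) does not contain both 12 and 21. No member of C(λ) has an interval of the form α⊕1⊕β or α⊖1⊖β. This follows from [1], Theorem A and Lemma 2(b).
- **(R2)** If φ∈C(λ), and the members of C(λ) strictly below φ form a chain, then φ∈Int(λ).
- **(R3)** If C(λ) contains two different patterns of φ of length |φ|−1, then it contains φ.
- **(R4)** Say that some intervals *generate* A if every C(ρ) containing their patterns contains A. By Corollary 5, a minimal witness for A has no family of pairwise disjoint proper intervals generating A.

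### Wedges

A *wedge* is a permutation obtained from 1 by repeatedly applying the operations β↦1⊕β and β↦1⊖β. Patterns of wedges are wedges, and 213 is not a wedge.

Put ω₁=1. Let ωᵢ₊₁=1⊖ωᵢ for odd i, and ωᵢ₊₁=1⊕ωᵢ for even i. The sequence begins 1, 21, 132, 4132, and all its terms are non-zero by Fact 1.

Suppose λ is non-zero and 21∈C(λ). By (R1), the operations forming a wedge in C(λ) must alternate, starting with ⊖. So every wedge in C(λ) is some ωᵢ. These form a chain, so every wedge in C(λ) lies in Int(λ), by (R2).

### Singletons

*For every even j≥4, the set {21⊕ωⱼ} is minimal annihilating.*

Suppose λ is a minimal witness. By Lemma 2(b), 21 and ωⱼ lie in C(λ), so ωⱼ∈Int(λ). The members of C(λ) below 21⊕ωⱼ are wedges or have the form 21⊕ωᵢ with i≤j. Take the least i with 21⊕ωᵢ∈C(λ). By (R2), it lies in Int(λ).

If i=j, this is a proper interval, because μ(21⊕ωⱼ)=0 by Fact 1. That contradicts (R4).

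If i<j, then 21⊕ωᵢ and ωⱼ are incomparable. The first is sum-decomposable and the second is skew-decomposable, so their interval copies are disjoint by (I2). The only proper patterns of 21⊕ωⱼ containing ωⱼ are the wedges ωⱼ and 1⊕ωⱼ. Hence 21⊕ωⱼ is a minimal common upper bound of 21⊕ωᵢ and ωⱼ. This again contradicts (R4).

So the set is annihilating. It is minimal because the patterns of all proper intervals of 21⊕ωⱼ lie in Int(ωⱼ). Finally, 21⊕ωⱼ has exactly two sum components, so it has neither of the excluded forms.

### Pairs

*For every even j≥2, the set {ωⱼ⊕1, ωⱼ₊₂} is minimal annihilating.*

Suppose λ is a minimal witness. As above, ωⱼ₊₂∈Int(λ). The members of C(λ) below ωⱼ⊕1 are wedges or have the form ωᵢ⊕1 with 2≤i≤j. For the least such i, (R2) gives ωᵢ⊕1∈Int(λ).

This permutation is sum-decomposable, is not a wedge, and is shorter than the skew-decomposable wedge ωⱼ₊₂. The two intervals are therefore disjoint. Since ωⱼ⊕1 is a minimal common upper bound of ωⱼ and ωᵢ⊕1, they generate the pair. This contradicts (R4).

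For minimality, use the witness ωⱼ₊₂ when ωⱼ⊕1 is replaced by its proper intervals. Use the witness 1⊕ωⱼ⊕1 when ωⱼ₊₂ is replaced.

### Triples

The inversion graph of the sequence 2,4,1,6,3,8,5,… is the path 2,1,4,3,6,5,…. Let Oₙ be the pattern formed by the first n vertices of this path. Let O′ₙ be the pattern formed by the n vertices following the first. These are the increasing oscillations; for example,

$$O_3=231,\quad O'_3=312,\quad O_4=2413,\quad O'_4=3142,\quad O_5=24153.$$

They avoid 321. For n≥4, each of Oₙ and O′ₙ contains the two different permutations Oₙ₋₁ and O′ₙ₋₁. Deleting the second path vertex of Oₙ gives 1⊕Oₙ₋₂, and deleting the penultimate one gives Oₙ₋₂⊕1.

*For every odd n≥5, the set Tₙ={12, 2413, 1⊕Oₙ} is minimal annihilating.*

We first check the three replacements required for minimality, using (R3) throughout.

- **Replacing 1⊕Oₙ.** The set C(4231) contains 12, 231 and 312. It therefore contains all Oₘ and O′ₘ with m≥3, and the patterns of their intervals.
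- **Replacing 12.** The set C(1324) contains 132 and 213, hence all Oₘ and O′ₘ with m≥4. It contains 1⊕O₄, which covers 1324 and O₄. Inductively, it contains every 1⊕Oₘ with m≥4.
- **Replacing 2413.** The set C(13425) contains 12, 1⊕O₃ and O₃⊕1. If it contains 1⊕Oₘ₋₂ and Oₘ₋₂⊕1, then it contains Oₘ and 1⊕Oₘ₋₂⊕1. It then contains 1⊕Oₘ and Oₘ⊕1. So it contains 1⊕Oₙ.

It remains to show that Tₙ has no witness.

Let λ be any witness for {12,2413}. By (R1) and Lemma 2(b), the only proper patterns of 2413 that can lie in C(λ) are 1, 12, 231 and 312. Hence (R2) gives

$$12\in\operatorname{Int}(\lambda),\quad\text{and either }2413\in\operatorname{Int}(\lambda)\text{ or }231,312\in\operatorname{Int}(\lambda). \tag{4}$$

Suppose λ is a minimal witness for {12,2413}. Intervals with patterns 12 and 2413 are always disjoint, so (R4) excludes the first alternative. It also forces the intervals 231 and 312 to overlap. By (I2), λ contains 321. Thus *every witness for {12,2413} contains 321*.

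Now let λ be a minimal witness for Tₙ. It contains 321, while the members of Tₙ avoid 321. By Proposition 6, λ is a skew sum of copies of some α, possibly with a single point at either end. Here α is non-zero, skew-indecomposable and 321-avoiding, and |α|≥2. In particular, α is not a witness for {12,2413}.

By (I3), intervals of λ with pattern 12 or 2413 lie inside a copy of α. So (4) shows that 231 and 312 both lie in Int(λ), but do not both lie in Int(α). One of them is a union of at least two skew components of λ, which forces α=12. Consequently no interval of λ of length at least 3 begins with its smallest entry.

Choose a shortest ψ∈C(λ) of length at least 3 that begins with its smallest entry. It exists because 1⊕Oₙ∈C(λ). Write ψ=1⊕ψ′. Since ψ∉Int(λ), it is a minimal common upper bound of incomparable β,γ∈C(λ).

Every member of C(λ) other than 1 contains 12, because a decreasing one would have an interval 21. So β and γ have length at least 3. By the choice of ψ, neither begins with its smallest entry. Both are therefore contained in ψ′, a contradiction. This proves Theorem B. ∎

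## 6. Proof of Theorem C

### The vanishing criterion

Let π be a shortest counterexample. The specified down-adjacency is not inside the 132 interval, since the adjacency there has a point to its south-west. By (I2), the two intervals are disjoint.

Apply Lemma 4 to them. There is a non-zero ρ<π with F(ρ)≠0 and 132,21∈C(ρ). By (R1) and (R2), 132∈Int(ρ).

Since F(ρ)≠0, some α≤132 satisfies ρ≤π[α,21] and ρ≰π[α,1]. An embedding of ρ in π[α,21] must use both points of the specified adjacency. Their preimage is a down-adjacency of ρ with no point to its south-west. So ρ is a shorter counterexample, a contradiction.

### The density bound

Let aₙ count the permutations of length n with no down-adjacency. Inclusion–exclusion gives

$$\frac{a_n}{n!}=\sum_{j=0}^{n-1}\frac{(-1)^j}{j!}\Big(1-\frac jn\Big)=\frac1e+\frac1{en}+O(n^{-2}).$$

Let bₙ count those with no adjacency. Kaplansky's expansion [4] gives bₙ/n!=e⁻²+O(n⁻²). We count three disjoint families of zeros.

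**First family.** Permutations with both kinds of adjacency have proportion

$$1-\frac{2a_n}{n!}+\frac{b_n}{n!}=\Big(1-\frac1e\Big)^2-\frac2{en}+O(n^{-2}). \tag{5}$$

**Second family.** Take a permutation of length n−2 with no down-adjacency, and inflate one point to 123. The result has no down-adjacency, and it is a zero by Smith's lemma [8]. This gives (n−2)aₙ₋₂ permutations with a marked 123 interval.

The overcount is at most the number of permutations with two marked 123 intervals. These intervals share two points, one point or none, so this number is

$$(n-3)(n-3)!+(n-4)(n-4)!+\binom{n-4}2(n-4)!=O((n-2)!).$$

Including the reverses of these permutations, we obtain a proportion of at least

$$\frac2{en}-O(n^{-2}). \tag{6}$$

**Third family.** Put m=n−3. Call a permutation τ of length m *typical* if it has:

1. no up-adjacency;
2. no interval of length 3;
3. no adjacency containing a left-to-right minimum;
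4. at most √m adjacencies;
5. at least $\ln m-(\ln m)^{2/3}$ left-to-right minima.

Condition 1 has probability 1/e+o(1). The expected numbers of objects in conditions 2, 3 and 4 are O(1/m), O((log m)/m) and less than 2, as one sees by contracting the interval to a point. The number of left-to-right minima has mean ln m+O(1) and variance O(log m). By Markov's and Chebyshev's inequalities, conditions 2–5 hold with probability 1−o(1). So there are (1/e+o(1))m! typical permutations.

Given a typical τ, choose a left-to-right minimum u, and a point v≠u lying in no adjacency. Inflate u to 21 and v to 132. The resulting permutation π is a zero, by the criterion just proved.

Every interval of π of length 2 or 3 lies within an inflated block or avoids both blocks. Otherwise it would contract to an interval of τ of length 2 or 3 containing u or v, and there is no such interval.

It follows that π has no up-adjacency, and its only interval of length 3 is the 132 block. Its only adjacency containing a left-to-right minimum is the 21 block. Thus π determines (τ,u,v), and π lies in neither earlier family. We obtain at least (1/e−o(1))·m!·m·ln m permutations.

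Reversal, complementation and their composition give three further sets of the same size. The four sets are disjoint, because their unique intervals of length 3 have patterns 132, 231, 312 and 213 respectively. Together they have proportion at least

$$\Big(\frac4e-o(1)\Big)\frac{\ln n}{n^2}. \tag{7}$$

Adding (5), (6) and (7) proves Theorem C. ∎
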